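\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{Equiangular and tight packings in real projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We construct quadratically large systems of real equiangular lines at new angles.
For every positive integer $s$ and every sufficiently large $t$, put $a=s2^t+1$.
We exhibit $(a-1)^4/(2s^4)$ equiangular lines of coherence $1/a$ in dimension at most $(\frac98+\frac1{2s^2})(a-1)^2$, and for fixed $s$, this number of lines has the best possible order.
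The case $s=1$ is due to de Caen.
It follows that whenever $n/d\to\infty$ and $n/d^2\to0$, some equiangular $n$-packing in $\mathbb{R}\mathbf{P}^{d-1}$ comes within a factor of $1.061$ of the Welch bound.
We also consider $2d$ lines in $\mathbb{R}^d$ with $d$ even.
There, we improve the Welch bound by a term of the correct order, and we prove that the lifted equiangular tight frames of Fickus, Jasper and Mixon have the smallest coherence among all unit norm tight frames.
\end{abstract}

\section{Introduction}

How far apart can $n$ lines through the origin of $\mathbb{R}^d$ be?
The Welch bound gives one obstruction, but the configurations that attain it are rare.
Fickus, Jasper and Mixon~\cite{FJM} asked what happens for the remaining values of $(d,n)$.
They built packings within a constant factor of the bound, they found infinite families that are optimal in a local or restricted sense, and they identified many of the best numerical packings as equiangular.
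This paper takes up two questions suggested by their work.
How close can large equiangular packings come to the Welch bound, and how strong is the optimality of their families?

\subsection{Preliminaries}

We use the terminology of~\cite{FJM}.
An \textbf{$n$-packing} in $\mathbb{R}\mathbf{P}^{d-1}$ is a $d\times n$ real matrix $\Phi$ with unit columns $\varphi_1,\ldots,\varphi_n$, and its \textbf{coherence} is $\mu(\Phi):=\max_{i\neq j}|\langle\varphi_i,\varphi_j\rangle|$.
The packing is \textbf{equiangular} if every off-diagonal entry of $\Phi^\top\Phi$ lies in $\{\pm\mu(\Phi)\}$, and \textbf{orthobiangular} if every such entry lies in $\{0,\pm\mu(\Phi)\}$.
It is \textbf{tight} if $\Phi\Phi^\top=(n/d)I$.
For $n>d$, Welch~\cite{Welch} proved
\begin{equation}
\label{eq.welch}
\mu(\Phi)\geq\sqrt{\frac{n-d}{d(n-1)}},
\end{equation}
and equality characterizes the \textbf{equiangular tight frames (ETFs)}.
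Apart from trivial cases, a real ETF requires $n\leq\binom{d+1}{2}$ and $n\leq\binom{n-d+1}{2}$.
These inequalities define the \textbf{Gerzon range}.

Let $N_\alpha(d)$ denote the largest size of an equiangular packing of coherence $\alpha$ in $\mathbb{R}\mathbf{P}^{d-1}$.
By a theorem of Neumann~\cite{LS}, $N_\alpha(d)>2d$ forces $a=1/\alpha$ to be an odd integer.
For odd $a\geq3$, Balla~\cite{Balla} proved (see also the introduction of~\cite{GeLiu}) that
\begin{equation}
\label{eq.balla}
N_{1/a}(d)\leq\max\bigg\{\binom{a^2-1}{2},~2d\bigg\}
\qquad\forall d\geq1.
\end{equation}

\subsection{The state of play}

For fixed $\alpha$ and large $d$, the growth of $N_\alpha(d)$ was determined in~\cite{JTYZZ}.
The packing problem concerns the opposite regime: when $n$ is much larger than $d$, the Welch bound is about $1/\sqrt d$, and so we want $d\approx a^2$.
Here, \eqref{eq.balla} allows on the order of $a^4$ lines, whereas the known infinite families of real ETFs have $O(d^{3/2})$ lines; see~\cite{FM}.

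De Caen~\cite{deCaen} was the first to reach order $a^4$.
He found $2^{4t-1}$ equiangular lines in dimension $3\cdot2^{2t-1}-1$, with $a=2^t+1$.
His lines are closely tied to the Kerdock codes and their mutually unbiased bases~\cite{CCKS,HKCSS}, and later variants~\cite{GKMS,JW} have the same angles.
To our knowledge, these are the only angles at which infinite families of quadratic size have been found.
Since they are spaced by factors of about $2$, the resulting packings miss the Welch bound by a factor approaching $2$ in unfavorable dimensions.

At the other extreme, consider $n=2d$.
Real ETFs of this size are equivalent to symmetric conference matrices, and so they require $d$ to be odd~\cite{vLS}.
Section~4.2 of~\cite{FJM} converts each real $\frac d2\times d$ ETF into a tight $2d$-packing in $\mathbb{R}\mathbf{P}^{d-1}$ of coherence $1/\sqrt{2d-2}$, and proves that this \textbf{lifted ETF} is locally optimal.
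Minimizing coherence over tight packings is an established problem in its own right~\cite{BH,CCT}, since the minimizers are the best analog codes for two erasures~\cite{HP}.

\subsection{Roadmap}

Section~\ref{sec.equiangular} contains our main result, Theorem~\ref{thm.main}, which extends de Caen's quadratic growth to the coherences $1/(s2^t+1)$ for every $s$.
Section~\ref{sec.tight} solves the tight problem for every size of lifted ETF, and improves the Welch bound for arbitrary $2d$-packings in every even dimension.
Section~\ref{sec.open} records what we were unable to prove.
In particular, we determine neither the best approximation constant over the whole Gerzon range nor whether lifted ETFs are optimal among non-tight packings.

\section{Approximately optimal equiangular packings}
\label{sec.equiangular}

\begin{theorem}
\label{thm.main}
Take integers $s,t$ with $1\leq s\leq2^{t-2}$, and let $N$ be the smallest power of two with $N\geq s$.
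Put $a=s2^t+1$.
Then there exists an equiangular $n$-packing in $\mathbb{R}\mathbf{P}^{d-1}$ of coherence $1/a$, where
\[
n=2^{4t-1}=\frac{(a-1)^4}{2s^4},
\qquad
d=4^t\cdot\frac{N(3s-N)+1}{2}\leq\Big(\frac98+\frac1{2s^2}\Big)(a-1)^2.
\]
\end{theorem}

For example, $s=3$ gives $2^{4t-1}$ equiangular lines of coherence $1/(3\cdot2^t+1)$ in dimension $21\cdot2^{2t-1}$ for every $t\geq4$.
Before proving the theorem, we draw two consequences.

\begin{corollary}
\label{cor.order}
With $s$, $t$ and $a$ as in Theorem~\ref{thm.main}, we have
\[
\frac{(a-1)^4}{2s^4}\leq N_{1/a}(d)\leq\frac{a^4}{2}
\qquad\text{whenever}\qquad
\Big(\frac98+\frac1{2s^2}\Big)(a-1)^2\leq d\leq\frac{a^4}{4}.
\]
\end{corollary}

This follows from Theorem~\ref{thm.main} and \eqref{eq.balla}.
For each fixed $s$, it determines the order of $N_{1/a}(d)$ throughout the stated range.
Next, by letting $s$ vary over a bounded interval, we can tune the angle to any dimension:

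\begin{corollary}
\label{cor.welch}
For every $\epsilon>0$, there exists $c>0$ such that for every sufficiently large $d$, there is an equiangular packing $\Phi$ of at least $cd^2$ points in $\mathbb{R}\mathbf{P}^{d-1}$ with
\[
\mu(\Phi)\leq\Big(\frac{3}{\sqrt8}+\epsilon\Big)\frac1{\sqrt d}.
\]
Consequently, if $n/d\to\infty$ and $n/d^2\to0$, then there are equiangular $n$-packings in $\mathbb{R}\mathbf{P}^{d-1}$ whose coherence is at most $3/\sqrt8+o(1)$ times the Welch bound.
Here, $3/\sqrt8<1.061$.
\end{corollary}

\begin{proof}
Pick a positive integer $s_0$ so large that $\kappa:=\frac98+\frac1{2s_0^2}$ satisfies $(1+\frac1{s_0})\sqrt\kappa\leq3/\sqrt8+\epsilon$.
Put
\[
x=\sqrt{d/\kappa},
\qquad
t=\lfloor\log_2(x/s_0)\rfloor,
\qquad
s=\lfloor x/2^t\rfloor.
\]
Then $s_0\leq s<2s_0$, and so $s\leq2^{t-2}$ once $d$ is large.
Theorem~\ref{thm.main} gives an equiangular packing in dimension at most $\kappa(s2^t)^2\leq d$.
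Its size is $2^{4t-1}>\frac12(\frac{x}{2s_0})^4=d^2/(32\kappa^2s_0^4)$.
Since $(s+1)2^t>x$, its coherence is less than $1/(s2^t)<(1+\frac1{s_0})/x$, which proves the first claim.
For the second, select $n$ of these points, and note that the right-hand side of \eqref{eq.welch} is $(1+o(1))/\sqrt d$ when $n/d\to\infty$.
\end{proof}

Our construction stacks several twisted copies of the Kerdock bases, each with its own positive weight.
The weights add in the squared norm of a vector.
In the inner product between vectors from different bases, they appear with signs, and the twists confine these signs to a small set of patterns.
It then suffices to solve a finite problem: find weights whose signed sum is $\pm1$ for each of these patterns.
We solve this problem first.

\subsection{Flat weights}

\begin{definition}
\label{def.flat}
A \textbf{flat weight} of order $r$ is a function $w\colon\mathbb{F}_2^r\times\mathbb{F}_2^r\to[0,\infty)$ such that
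\[
\sum_{u,v\in\mathbb{F}_2^r}w(u,v)(-1)^{u\cdot v+x\cdot u+y\cdot v}\in\{\pm1\}
\qquad\forall x,y\in\mathbb{F}_2^r.
\]
Its \textbf{mass} is $\sum_{u,v}w(u,v)$, and its \textbf{size} is $|\operatorname{supp}(w)|$.
\end{definition}

The mass $s$ will determine the angle, while the size $M$ will determine the dimension.
Parseval's identity gives $\sum w(u,v)^2=1$, and so $M\geq s^2$, with equality only if $w=1/s$ on its support.
By Fourier inversion, $w$ takes values in $4^{-r}\mathbb{Z}$, and so equality forces $s$ to be a power of two.
New angles therefore require unequal weights, but the resulting loss can be kept small:

\begin{lemma}
\label{lem.weights}
Given a positive integer $s$, let $N=2^r$ be the smallest power of two with $N\geq s$.
There is a flat weight of order $r$, mass $s$ and size $N(3s-N)/2\leq9s^2/8$.
\end{lemma}

\begin{proof}
Since $N/2<s\leq N$, we may partition $\mathbb{F}_2^r$ into $N-s$ pairs and $2s-N$ singletons.
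This makes $s$ parts, each of which is a coset $v_\ell+V_\ell$ of a subspace $V_\ell$ of dimension $1$ or $0$.
Define
\[
w(u,v_\ell):=\frac{1}{|V_\ell^\perp|}
\qquad\forall u\in V_\ell^\perp,~\ell\in\{1,\ldots,s\},
\]
and put $w=0$ elsewhere.
The $v_\ell$'s are distinct, and each contributes $1$ to the mass.
By the orthogonality of characters,
\[
\sum_{u,v}w(u,v)(-1)^{u\cdot v+x\cdot u+y\cdot v}
=\sum_{\ell=1}^s\frac{(-1)^{y\cdot v_\ell}}{|V_\ell^\perp|}\sum_{u\in V_\ell^\perp}(-1)^{u\cdot(x+v_\ell)}
=\sum_{\ell\,:\,x\in v_\ell+V_\ell}(-1)^{y\cdot v_\ell}.
\]
Exactly one part contains $x$, and so $w$ is flat.
Finally, its size is
\[
(N-s)\frac N2+(2s-N)N=\frac{N(3s-N)}{2}\leq\frac12\Big(\frac{3s}{2}\Big)^2.
\qedhere
\]
\end{proof}

The sign function in this proof is of Maiorana--McFarland type~\cite{McFarland}.
What matters for us is that its Fourier coefficients have the prescribed signs $(-1)^{u\cdot v}$, so that the weights are nonnegative.

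\subsection{From flat weights to equiangular lines}

Fix $t\geq2$, put $m=2t-1$ and $F=\mathbb{F}_{2^m}$, and let $\Tr\colon F\to\mathbb{F}_2$ denote the field trace.
We require a function $q\colon F\to\mathbb{Z}/4\mathbb{Z}$ such that
\begin{equation}
\label{eq.quadratic}
q(x+y)=q(x)+q(y)+2\Tr(xy)
\qquad\forall x,y\in F.
\end{equation}
To obtain one, pick a basis of $F$ over $\mathbb{F}_2$, let $B$ be the symmetric $\{0,1\}$-matrix of the form $\Tr(xy)$, and put $q(x)=\tilde x^\top B\tilde x\bmod4$.
Here, $\tilde x$ is any integer lift of the coordinates of $x$, and the value does not depend on the lift.
The next lemma collects standard facts behind the $\mathbb{Z}/4\mathbb{Z}$ description of Kerdock codes~\cite{CCKS,HKCSS}.
We write $\ii=\sqrt{-1}$.

\begin{lemma}
\label{lem.gauss}
Put $\Gamma=\sum_{x\in F}\ii^{q(x)}$.
\begin{itemize}
\item[(a)]
$\sum_{x\in F}\ii^{q(x)+2\Tr(\theta x)}=\ii^{-q(\theta)}\Gamma$ for every $\theta\in F$.
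\item[(b)]
$\Gamma=2^{t-1}(\pm1\pm\ii)$ for some choice of signs.
\item[(c)]
For each $r\leq t-2$, there is a linear map $c\colon\mathbb{F}_2^r\times\mathbb{F}_2^r\to F$ such that $q(c(u,v))=2(u\cdot v)$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq.quadratic}, the exponent in (a) equals $q(x+\theta)-q(\theta)$, which gives (a).
Similarly,
\[
|\Gamma|^2=\sum_{\theta,x\in F}\ii^{q(x+\theta)-q(x)}=\sum_{\theta\in F}\ii^{q(\theta)}\sum_{x\in F}(-1)^{\Tr(\theta x)}=2^{2t-1}.
\]
Every Gaussian integer of this norm is a unit times $(1+\ii)^{2t-1}$, which gives (b).

For (c), taking $y=x$ in \eqref{eq.quadratic} shows that $q(x)\equiv\Tr(x^2)=\Tr(x)\pmod 2$.
Thus, $q/2$ is an $\mathbb{F}_2$-valued quadratic form on $H=\ker\Tr$, with polar form $\Tr(xy)$.
Since $m$ is odd, $\Tr(1)=1$, and so $F$ is the orthogonal direct sum of $\mathbb{F}_2$ and $H$.
The polar form is therefore nondegenerate on $H$, which has dimension $2t-2$.
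By the classification of binary quadratic forms, $H$ contains an orthogonal sum of $t-2$ hyperbolic planes.
Let $c$ parameterize $r$ of these planes in hyperbolic coordinates.
\end{proof}

\begin{lemma}
\label{lem.transfer}
Suppose there is a flat weight of order $r\leq t-2$, mass $s$ and size $M$.
Then there are $2^{4t-1}$ equiangular lines of coherence $1/(s2^t+1)$ in dimension $4^t(M+\frac12)$.
\end{lemma}

\begin{proof}
Let $w$ be the weight, let $\Omega$ be its support, and take $c$ from Lemma~\ref{lem.gauss}(c).
For $\alpha,\beta\in F$, define $\psi_{\alpha,\beta}\in\mathbb{C}^{\Omega\times F}$ by
\[
\psi_{\alpha,\beta}(\omega,x):=\sqrt{2^{1-t}w(\omega)}\cdot\ii^{\,q(\alpha x)+2\Tr(\beta x+c(\omega)\alpha x)}.
\]
We compute the Hermitian inner product of $\psi_{\alpha,\beta}$ and $\psi_{\alpha',\beta'}$.
Put $\delta=\alpha+\alpha'$.
Every member of $F$ has a unique square root, and the trace is invariant under squaring, so \eqref{eq.quadratic} gives
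\[
q(\alpha x)-q(\alpha'x)=q(\delta x)+2\Tr(\alpha'\delta x^2)=q(\delta x)+2\Tr(\sqrt{\alpha'\delta}\,x).
\]
Writing $\eta=\beta+\beta'+\sqrt{\alpha'\delta}$, we then have
\begin{equation}
\label{eq.inner}
\langle\psi_{\alpha,\beta},\psi_{\alpha',\beta'}\rangle
=2^{1-t}\sum_{\omega\in\Omega}w(\omega)\sum_{x\in F}\ii^{\,q(\delta x)+2\Tr(\eta x+c(\omega)\delta x)}.
\end{equation}
\medskip

\noindent
\textbf{Case I:} $\alpha=\alpha'$.
Here $\delta=0$ and $\eta=\beta+\beta'$.
Thus, \eqref{eq.inner} vanishes if $\beta\neq\beta'$, and otherwise it equals $2^{1-t}\cdot s\cdot2^m=s2^t$.
\medskip

\noindent
\textbf{Case II:} $\alpha\neq\alpha'$.
Put $\theta=\eta/\delta$, which does not depend on $\omega$.
After the substitution $x\mapsto x/\delta$, Lemma~\ref{lem.gauss}(a) shows that the inner sum in \eqref{eq.inner} is $\ii^{-q(\theta+c(\omega))}\Gamma$.
Then \eqref{eq.quadratic} and Lemma~\ref{lem.gauss}(c) give
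\[
\langle\psi_{\alpha,\beta},\psi_{\alpha',\beta'}\rangle
=2^{1-t}\,\Gamma\,\ii^{-q(\theta)}\sum_{u,v}w(u,v)(-1)^{u\cdot v+\Tr(\theta c(u,v))}.
\]
The function $(u,v)\mapsto\Tr(\theta c(u,v))$ is linear, and so the last sum is $\pm1$ by Definition~\ref{def.flat}.
By Lemma~\ref{lem.gauss}(b), the inner product therefore lies in $\{\pm1\pm\ii\}$.
\medskip

Now regard $\mathbb{C}^{\Omega\times F}$ as a real space with inner product $\operatorname{Re}\langle\cdot,\cdot\rangle$.
As in the form of de Caen's construction given in~\cite{GKMS}, we append one coordinate for each $\alpha$.
Let $\{e_\alpha\}_{\alpha\in F}$ be the identity basis of $\mathbb{R}^F$, and put
\[
f_{\alpha,\beta,k}:=\ii^k\psi_{\alpha,\beta}\oplus e_\alpha
\qquad\forall\alpha,\beta\in F,~k\in\{0,1\}.
\]
By Case~I, each of these vectors has squared norm $s2^t+1$.
Consider two of them with distinct indices.
If $\alpha=\alpha'$, then the Hermitian inner product of their first components is zero or purely imaginary, and so their real inner product is $1$.
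If $\alpha\neq\alpha'$, then their real inner product is the real part of a member of $\{\pm1\pm\ii\}$, namely $\pm1$.
Normalizing gives $2\cdot4^m=2^{4t-1}$ equiangular vectors in real dimension $2M\cdot2^m+2^m=4^t(M+\frac12)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Since $s\leq2^{t-2}$, we have $N=2^r$ with $r\leq t-2$.
Apply Lemma~\ref{lem.transfer} to the weight from Lemma~\ref{lem.weights}.
The bound on $d$ follows from $M\leq9s^2/8$ and $4^t=(a-1)^2/s^2$.
\end{proof}

\section{Optimal tight packings}
\label{sec.tight}

In this section, we associate to each $n$-packing $\Phi$ with $n>d$ the matrix
\[
S:=\frac1{\mu(\Phi)}(\Phi^\top\Phi-I).
\]
It is symmetric, it has zero diagonal and entries in $[-1,1]$, and it has the eigenvalue $-1/\mu(\Phi)$ with multiplicity at least $n-d$.
We compare $S$ to \textbf{Seidel matrices}, that is, symmetric matrices with zero diagonal and $\pm1$ elsewhere.
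Our tool is the classical congruence that rules out symmetric conference matrices of order divisible by $4$.

\begin{lemma}
\label{lem.parity}
Let $Z$ be a Seidel matrix of order $n\equiv0\pmod 4$, and define the \textbf{parity} of an index $i$ to be the parity of the number of $-1$'s in row $i$.
For $i\neq j$, the entry $(Z^2)_{ij}$ is $2\bmod4$ if $i$ and $j$ have the same parity, and $0\bmod4$ otherwise.
\end{lemma}

\begin{proof}
The entry is a sum of the $n-2$ signs $Z_{ik}Z_{kj}$ with $k\neq i,j$, and so it equals $n-2-2h$, where $h$ counts the negative terms.
Since $Z_{ij}Z_{ji}=1$, the product of these terms equals the product of all off-diagonal entries in rows $i$ and $j$.
Hence, $h$ is even precisely when $i$ and $j$ have the same parity.
\end{proof}

\subsection{Lifted ETFs}

If $C$ is a symmetric conference matrix of order $d$, meaning a Seidel matrix with $C^2=(d-1)I$, then
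\[
\left[\begin{array}{rr}C&C\\C&-C\end{array}\right]^2=(2d-2)I.
\]
This block matrix is therefore the matrix $S$ of a tight $2d$-packing in $\mathbb{R}\mathbf{P}^{d-1}$ of coherence $1/\sqrt{2d-2}$.
Up to signs, it is the lifted ETF of~\cite{FJM}.

\begin{theorem}
\label{thm.tight}
For even $d$, every tight $2d$-packing $\Phi$ in $\mathbb{R}\mathbf{P}^{d-1}$ satisfies
\[
\mu(\Phi)\geq\frac1{\sqrt{2d-2}},
\]
and the inequality is strict if $4$ divides $d$.
In particular, every lifted ETF minimizes coherence among tight packings of its size.
\end{theorem}

Paley's conference matrices thus solve the tight problem for $n=2d$ whenever $d-1$ is a prime power congruent to $1\bmod4$.
For example, this covers the $6\times12$ and $10\times20$ packings tabulated in~\cite{FJM}.

\begin{proof}[Proof of Theorem~\ref{thm.tight}]
Put $n=2d$ and $\mu=\mu(\Phi)$.
Tightness gives $S^2=\mu^{-2}I$.
Reading the diagonal of this identity, every $i$ satisfies
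\[
\epsilon_i:=\sum_{k\neq i}(1-|S_{ik}|)\leq\sum_{k\neq i}(1-S_{ik}^2)=n-1-\mu^{-2}=:z.
\]
Let $Z$ be the Seidel matrix of signs of $S$, where off-diagonal zeros receive the sign $+1$.
Suppose $i\neq j$ have the same parity; such a pair exists since $n\geq4$.
Lemma~\ref{lem.parity} and $(S^2)_{ij}=0$ give
\begin{equation}
\label{eq.rounding}
2\leq|(Z^2)_{ij}-(S^2)_{ij}|\leq\sum_{k\neq i,j}\big(1-|S_{ik}||S_{jk}|\big)\leq\epsilon_i+\epsilon_j\leq2z.
\end{equation}
Thus $z\geq1$, which is the claimed bound.

Next, suppose $z=1$.
Then \eqref{eq.rounding} forces $\epsilon_i=z$, and so row $i$ of $S$ has entries in $\{0,\pm1\}$.
This applies to every index that shares its parity with another, that is, to all but at most one index.
By symmetry, it then holds for every row.
Since $z=1$, the off-diagonal zeros of $S$ form a perfect matching $i\leftrightarrow i'$.
Writing $P$ for its adjacency matrix, we have $Z=S+P$ and
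\[
Z^2=(n-1)I+SP+PS.
\]
In particular, $(Z^2)_{ii'}=0$, and so $i$ and $i'$ have opposite parities.
For distinct indices $i,j$ of even parity, apply Lemma~\ref{lem.parity} to
\[
(Z^2)_{ij}=S_{ij'}+S_{i'j},
\qquad
(Z^2)_{ij'}=S_{ij}+S_{i'j'}
\]
to get $S_{ij'}=S_{i'j}$ and $S_{i'j'}=-S_{ij}$.
After reordering, we therefore have
\[
S=\left[\begin{array}{rr}A&B\\B&-A\end{array}\right]
\]
for Seidel matrices $A$ and $B$ of order $d$, with $A^2+B^2=(2d-2)I$ and $AB=BA$.

It follows that $W=(A+\ii B)/(1+\ii)$ is symmetric, has zero diagonal and fourth roots of unity elsewhere, and satisfies $WW^*=(d-1)I$.
Replacing $W$ with $DWD$ for a suitable diagonal matrix $D$ of fourth roots of unity, we may assume the first row and column are all ones off the diagonal.
Delete this row and column.
By orthogonality to the first row, each remaining row sums to zero, and so exactly half of its $d-2$ nonzero entries lie in $\{1,\ii\}$.
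These entries define a regular graph of degree $(d-2)/2$ on $d-1$ vertices.
Since $d-1$ is odd, the degree must be even, that is, $d\equiv2\pmod 4$.
\end{proof}

\subsection{Dropping tightness}

For arbitrary packings, the same congruence yields a weaker bound of the same order.

\begin{theorem}
\label{thm.global}
For even $d$ and $n=2d$, every $n$-packing $\Phi$ in $\mathbb{R}\mathbf{P}^{d-1}$ satisfies
\[
\mu(\Phi)\geq\frac{n}{(n-2)\sqrt{n-3}+2\sqrt{2n-3}}.
\]
\end{theorem}

For comparison, the Welch bound states that $\mu^{-2}\leq n-1$.
Whenever a lifted ETF exists, Theorem~\ref{thm.global} shows that the optimal coherence satisfies
\begin{equation}
\label{eq.window}
n-2\leq\mu^{-2}\leq n-(7-4\sqrt2)+o(1),
\qquad
7-4\sqrt2\approx1.343.
\end{equation}
As such, the gap from the Welch bound is determined within a factor of $3$ for large $n$.
The proof passes to Seidel matrices by convexity, and then follows the two-block argument of Ehlich~\cite{Ehlich} and Wojtas~\cite{Wojtas} for maximal determinants.
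The next lemma is an instance of the moment method from the theory of optimal designs~\cite{Cheng,JWM}, and we include a proof.

\begin{lemma}
\label{lem.block}
Take $p>0$, and let $A$ be a real positive semidefinite $k\times k$ matrix with diagonal entries $p+2$ and off-diagonal entries of absolute value at least $2$.
Then
\[
\tr\sqrt A\leq(k-1)\sqrt p+\sqrt{p+2k}.
\]
\end{lemma}

\begin{proof}
We may assume $k\geq2$.
Put $\alpha=\sqrt p$ and $\beta=\sqrt{p+2k}$, and let $u_1\geq\cdots\geq u_k\geq0$ be the eigenvalues of $\sqrt A$.
Comparing $A$ to $pI+2J$, where $J$ is the all-ones matrix, gives
\begin{equation}
\label{eq.moments}
\sum_ju_j^2=(k-1)\alpha^2+\beta^2,
\qquad
\sum_ju_j^4\geq(k-1)\alpha^4+\beta^4.
\end{equation}

\noindent
\textbf{Case I:} $u_1\geq\beta$.
Cauchy--Schwarz gives $\sum_ju_j\leq u_1+\sqrt{(k-1)(\tr A-u_1^2)}$.
The right-hand side decreases in $u_1$ once $u_1^2\geq(\tr A)/k$, and it equals $(k-1)\alpha+\beta$ at $u_1=\beta$.
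\medskip

\noindent
\textbf{Case II:} $u_1<\beta$.
The polynomial
\[
g(u):=(u-\alpha)^2(u-\beta)(u+2\alpha+\beta)=u^4+c_2u^2+2\alpha(\alpha+\beta)^2u+c_0
\]
is nonpositive on $[0,\beta]$, and so $\sum_jg(u_j)\leq0=(k-1)g(\alpha)+g(\beta)$.
Since the linear coefficient of $g$ is positive, combining with \eqref{eq.moments} gives $\sum_ju_j\leq(k-1)\alpha+\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.global}]
The negative eigenvalues of $S$ sum to at most $-d/\mu(\Phi)$, and $\tr S=0$.
Hence, the nuclear norm satisfies $\|S\|_*\geq n/\mu(\Phi)$.
Since $S$ is a convex combination of Seidel matrices, some Seidel matrix $Z$ has $\tr\sqrt{Z^2}=\|Z\|_*\geq\|S\|_*$.

Let $D$ be the diagonal sign matrix that records the parities in Lemma~\ref{lem.parity}.
Then $\frac12(Z^2+DZ^2D)$ consists of the two principal blocks $A_1,A_2$ of $Z^2$ indexed by the parity classes, whose sizes we denote by $k$ and $n-k$.
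Both blocks satisfy the hypotheses of Lemma~\ref{lem.block} with $p=n-3$; for an empty block, both sides of that inequality vanish.
The map $X\mapsto\tr\sqrt X$ is concave and orthogonally invariant, and so
\begin{align*}
\frac{n}{\mu(\Phi)}
\leq\tr\sqrt{A_1}+\tr\sqrt{A_2}
&\leq(n-2)\sqrt{n-3}+\sqrt{n-3+2k}+\sqrt{n-3+2(n-k)}\\
&\leq(n-2)\sqrt{n-3}+2\sqrt{2n-3}.
\qedhere
\end{align*}
\end{proof}

Tightness can be dropped altogether if the competitors are orthobiangular.
Section~5 of~\cite{FJM} constructs four families from finite planes and proves that they are optimal among orthobiangular tight frames.
The conjugation argument behind Neumann's theorem gives more:

\begin{proposition}
\label{prop.ortho}
These four families and the lifted ETFs minimize coherence among all orthobiangular packings of their sizes.
\end{proposition}

\begin{proof}
If $\Phi$ is orthobiangular, then $S$ has integer entries.
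Thus, $-1/\mu(\Phi)$ is an algebraic integer, and each of its conjugates is an eigenvalue of multiplicity at least $n-d$.

Suppose $n>2d$.
Then there are no other conjugates, and so $1/\mu(\Phi)$ is an integer.
The four families arise from planes of order $Q\geq3$, and all have $n>2d$.
In the order listed in~\cite{FJM}, they have coherence $1/b$ with $b=Q+1$, $Q+1$, $Q$ and $Q+1$, while the Welch bound on $\mu^{-2}$ is at most
\[
b^2+1,\qquad b^2+1,\qquad b^2+b,\qquad b^2+\tfrac32,
\]
respectively.
Each of these is less than $(b+1)^2$, which gives the claim.

Suppose $n=2d$.
Then either $1/\mu(\Phi)$ is an integer, or $-1/\mu(\Phi)$ has exactly one other conjugate, which equals $1/\mu(\Phi)$ since $\tr S=0$.
Either way, $\mu(\Phi)^{-2}$ is an integer.
For even $d$, Theorem~\ref{thm.tight} excludes equality in \eqref{eq.welch}, and so $\mu(\Phi)^{-2}\leq n-2$.
\end{proof}

\section{Open problems}
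\label{sec.open}

Our results stop short of the strongest statements one might hope for.
First, we do not know whether $3/\sqrt8$ can be replaced by $1$ in Corollary~\ref{cor.welch}.
By Lemma~\ref{lem.transfer}, it would suffice to find flat weights with $M/s^2$ arbitrarily close to $1$ and with $\log_2s$ arbitrarily close to any prescribed value modulo $1$.
Second, the constant $c$ in that corollary depends on $\epsilon$, and so our packings do not reach the top of the Gerzon range.
The expectation in~\cite{FJM} that the optimal coherence is less than twice the Welch bound throughout that range is not settled here.
Finally, we do not know whether lifted ETFs are optimal among all packings, which amounts to closing the window in \eqref{eq.window}.

\end{document}
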